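\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dg}[1]{\mathbf{#1}}

\begin{document}

\title{Coloring trees and strong minimal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Turing degree with the cupping property has no strong minimal cover. The converse holds for the computably enumerable degrees, and Lewis asked whether it holds for all degrees. We show that it does not. In fact, we construct degrees $\dg a<\dg b<\dg c\leq\dg 0''$ such that $\dg c$ is a strong minimal cover of $\dg b$, while $\dg a$ has no strong minimal cover. Thus the degrees that have a strong minimal cover are not closed downward. The proof builds a notion of forcing around the combinatorics of colored finite trees used by Dzhafarov and Patey in their analysis of the tree theorem for pairs.
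\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

One of the oldest programs in computability theory is to describe the initial segments of the Turing degrees and the ways in which they can be extended. It began with Spector's construction of a minimal degree \cite{Spector}. Relativized to a degree $\dg a$, this construction gives a degree immediately above $\dg a$, but it gives no control over the degrees incomparable with $\dg a$. To put a single new element on top of the initial segment below $\dg a$, one needs more.

\begin{definition}
Let $\dg a$ be a Turing degree.
\begin{enumerate}
\item A degree $\dg c>\dg a$ is a \emph{strong minimal cover} of $\dg a$ if every $\dg x<\dg c$ satisfies $\dg x\leq\dg a$.
\item $\dg a$ has the \emph{cupping property} if for every $\dg c>\dg a$ there is an $\dg x<\dg c$ with $\dg a\vee\dg x=\dg c$.
\end{enumerate}
\end{definition}

The problem of describing the degrees that have a strong minimal cover goes back to Spector. They include the c.e.\ traceable degrees (Ishmukhametov \cite{Ish}), the hyperimmune-free degrees that are not fixed point free (Lewis \cite{Lewis}), the $2$-random degrees (see Barmpalias, Day, and Lewis-Pye \cite{BDL}), and some $1$-generic degrees (Kumabe \cite{Kumabe}). On the other side, a degree with the cupping property clearly has no strong minimal cover. This applies to the $2$-generic degrees (Jockusch \cite{Jockusch}), the array nonrecursive degrees (Downey, Jockusch, and Stob \cite{DJS}), and the PA degrees (Ku\v{c}era; see \cite[Section 3]{Lewis}).

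As noted in \cite{BDL}, the cupping property has accounted for every known example of a degree without a strong minimal cover. Among the c.e.\ degrees there is no other obstruction, by \cite{DJS} and \cite{Ish}. Lewis asked whether this is so in general.

\begin{question}[Lewis {\cite[Section 1]{Lewis}}]\label{Q:Lewis}
Does every Turing degree either have a strong minimal cover or have the cupping property?
\end{question}

The cupping property is closed upward. A positive answer would therefore imply that the degrees with a strong minimal cover are closed downward. We refute even this consequence.

\begin{maintheorem}
There are degrees $\dg a<\dg b<\dg c\leq\dg 0''$ such that $\dg c$ is a strong minimal cover of $\dg b$, and $\dg a$ has no strong minimal cover.
\end{maintheorem}

\noindent Every $\dg x<\dg c$ satisfies $\dg a\vee\dg x\leq\dg b$. So $\dg a$ lacks the cupping property, and the answer to Question~\ref{Q:Lewis} is no.

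The usual way to deny a set $A$ a strong minimal cover is to have it compute a perfect tree none of whose paths computes $A$. This always yields the cupping property. In our situation, many paths must compute $A$, and the task is to keep track of all of them.

Our starting point is the idea behind the proof of Dzhafarov and Patey \cite{DP} that the tree theorem for pairs admits cone avoidance. They do not commit to one finite extension of a tree. They keep so many that, for any coloring of the leaves, one of the extensions has the same color throughout the part above a given node \cite[Lemmas 4.4 and 4.5]{DP}. We call such collections \emph{faithful}. The leaves of a faithful collection can be kept from learning anything that their predecessors did not know. To produce faithful collections with prescribed c.e.\ properties, we use a finite form of the density dichotomy for the tree pigeonhole principle (compare \cite[Section 3]{DP}).

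Several other ideas are borrowed. Lewis \cite[Section 3]{Lewis} used a similar coloring lemma in his proof of Ku\v{c}era's theorem. Forcing with a small c.e.\ set of bad nodes is due to Kumabe and Lewis \cite{KL}. Our use of partial trees with waiting nodes, and of tree systems, is modeled on Cai \cite{Cai} and on Cai, Greenberg, and McInerney \cite{CGM}. The proof below is self-contained.

The paper is organized as follows. Section~\ref{S:defns} reduces the Main Theorem to a statement about two trees, and introduces faithful extensions. Section~\ref{S:forcing} defines the forcing and proves the density lemma. Section~\ref{S:paths} controls the paths through the two trees, and Section~\ref{S:cover} builds the strong minimal cover. Section~\ref{S:questions} lists some questions.

\section{Background and definitions}\label{S:defns}

We write $\preceq$ for the initial segment relation, and apply it coordinatewise to pairs of strings. Finite objects are identified with their codes. A Turing functional applied to a finite oracle returns a finite string, computably and monotonically in the oracle.

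\begin{definition}
A \emph{node} of length $n\geq1$ is a sequence $u=\langle (L_i,\Delta_i,a_i):1\leq i\leq n\rangle$, where $L_i\subseteq\omega^i$ and $\Delta_i\subseteq\omega^i\times\omega^i$ are finite and nonempty, $a_i\in\omega$, and for $i<n$,
\[
L_i=\{\rho\uh i:\rho\in L_{i+1}\}\qquad\text{and}\qquad \Delta_i\supseteq\{\delta\uh i:\delta\in\Delta_{i+1}\}.
\]
\begin{enumerate}
\item The elements of $L_n$ are the \emph{leaves} of $u$, and those of $\Delta_n$ are its \emph{branches}. The first coordinate of a branch is its \emph{trunk}. The $a_i$ are \emph{notes}.
\item A \emph{family} is a finite set of nodes of a common length, its \emph{height}. A family $G$ \emph{extends} $F$ if each member of $G$ extends a member of $F$.
\item We put $\|u\|=\sum_i(|L_i|+|\Delta_i|)$, $\|F\|=\sum_{u\in F}\|u\|$, and $\kappa(F)=4^{\|F\|^2}$.
\end{enumerate}
\end{definition}

An infinite sequence $A$ whose nonempty initial segments are nodes determines two trees, $T_A$ with levels $L_i$ and $\Delta_A$ with levels $\Delta_i$. Only the second can have dead ends. A path through $\Delta_A$ is a pair $E=(E_0,E_1)$. We prove the Main Theorem in the following form.

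\begin{theorem}\label{thm:tech}
There are such an $A$ and a path $D$ through $\Delta_A$, both computable from $\emptyset''$, with the following properties.
\begin{enumerate}
\item $T_A$ is perfect.
\item If a path $X$ through $T_A$ computes $A$, then $X\equiv_T A\oplus E$ for some path $E$ through $\Delta_A$.
\item Every path $E$ through $\Delta_A$ satisfies $A<_T A\oplus E_0<_T A\oplus E$.
\item Every set $Z\leq_T A\oplus D$ satisfies $Z\leq_T A\oplus D_0$ or $Z\geq_T A\oplus D$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Let $\dg a,\dg b,\dg c$ be the degrees of $A$, $A\oplus D_0$, and $A\oplus D$. By (3) and (4), $\dg a<\dg b$ and $\dg c$ is a strong minimal cover of $\dg b$. Suppose the degree of a set $Y$ is a strong minimal cover of $\dg a$. Let $X$ be the path through $T_A$ that, at the $n$th splitting it meets, takes the least successor if $n\in Y$ and the greatest otherwise. Then $A\oplus X\equiv_T Y$. So $X\nleq_T A$, whence $X\equiv_T Y$. By (2) and (3), some degree lies strictly between those of $A$ and $Y$, a contradiction.
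\end{proof}

\begin{definition}
Let $t\preceq u$ be nodes.
\begin{enumerate}
\item $u$ is \emph{full over} $t$ if every trunk of $t$ is extended by a trunk of $u$, and whenever $(\gamma,\varepsilon)$ is a branch of $t$ and $\gamma'\succeq\gamma$ is a trunk of $u$, some branch of $u$ with trunk $\gamma'$ extends $(\gamma,\varepsilon)$.
\item A \emph{copy of $t$} in $u$ consists of one branch of $u$ above each branch of $t$, chosen so that branches with equal trunks receive extensions with equal trunks.
\item To \emph{thin} $u$ to a nonempty set $S$ of its branches is to add one level, appending $0$ to each leaf and to both coordinates of each member of $S$. To \emph{pad} $u$ is to do this, any number of times, with all branches. New notes are $0$ unless specified.
\end{enumerate}
\end{definition}

\noindent Fullness is transitive. If $u$ is full over $t$, then each branch of $u$ belongs to a copy of $t$. If $S$ is such a copy and $v$ is full over $u$, then thinning $v$ to the branches above $S$ gives a node that is full over $t$.

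Next we describe the information that is to be kept from the leaves.

\begin{definition}
A \emph{labeling} of a set of nodes gives each leaf of each of these nodes $u$ a \emph{status}. This consists of a \emph{date}, which is a number at most $|u|$, a set of at most $\|u\|$ binary strings called \emph{secrets}, and a bit saying whether the leaf is \emph{final}. A leaf is \emph{steady over} $t\preceq u$ if its date is at most $|t|$. For labeled $t\preceq u$ we require:
\begin{enumerate}
\item a leaf $\rho$ of $u$ that is steady over $t$ has the status of the leaf $\rho\uh|t|$ of $t$;
\item a leaf of $u$ that extends a final leaf of $t$ is steady over $t$.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{$r$-attack} is a function $\alpha$ assigning to each $\rho\in\omega^{<\omega}$ a set of at most $r$ binary strings. It need not be computable.
\begin{enumerate}
\item $\rho$ \emph{guesses} $s$ if $s$ is an initial segment of a member of $\alpha(\rho)$.
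\item $\alpha$ \emph{catches} $u$ if some leaf of $u$ guesses one of its own secrets. It catches $u$ \emph{after $t$} if some leaf that is not steady over $t$ does so.
\item A family is \emph{$r$-large} (after $t$) if no $r$-attack catches all its members (after $t$).
\end{enumerate}
\end{definition}

\noindent Largeness is decidable from the statuses, and the empty family is not large.

\begin{definition}\label{def:faithful}
Let $G$ extend $F$, with heights $m$ and $n$ respectively. $G$ is \emph{$r$-faithful} over $F$ if for every coloring $c$ of $\omega^m$ with at most $r$ colors and every $r$-attack $\alpha$, there is a coloring $c'$ of $\omega^n$, with values in the range of $c$, such that every $t\in F$ has an extension $u\in G$ for which
\begin{enumerate}
\item $c(\rho)=c'(\rho\uh n)$ for every leaf $\rho$ of $u$ that is steady over $t$, and
\item $\alpha$ does not catch $u$ after $t$.
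\end{enumerate}
We call $u$ a \emph{witness} for $t$. Suppose that at most $\|u\|$ binary strings are attached to each $u\in G$. Then $G$ \emph{hides} them if the witnesses can be chosen so that, in addition, no leaf of $u$ that is steady over $t$ guesses a string attached to $u$.
\end{definition}

\noindent Faithfulness over $F$ passes to the part of $G$ above any subfamily of $F$. An extension that continues every member of $F$, and only appends zeros to the leaves without changing their statuses, is $r$-faithful for every $r$.

\begin{lemma}\label{lem:compose}
Let $K$ be $r\kappa(G)$-faithful over $G$.
\begin{enumerate}
\item For every $r$-coloring $c$ and $r$-attack $\alpha$ there are an $r$-coloring $c_1$ and an $r$-attack $\alpha_1$ such that each $u\in G$ has an extension $v\in K$ as follows. The attack $\alpha$ does not catch $v$ after $u$. Each leaf $\rho$ of $v$ that is steady over $u$ has $c(\rho)=c_1(\rho\uh|u|)$, and guesses under $\alpha$ the same secrets and attached strings of $G$ as $\rho\uh|u|$ does under $\alpha_1$.
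\item If $G$ is $r$-large, or $r$-large after $t$, then so is $K$.
\item If $G$ is $r$-faithful over $F$, then so is $K$. Strings hidden by $G$ over $F$, and strings hidden by $K$ over $G$, are all hidden by $K$ over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $2\|G\|^2$ secrets and attached strings in $G$. Color $\rho$ by $c(\rho)$ together with the set of those that it guesses, and apply faithfulness. If $\sigma$ receives the color of $\rho$, put $c_1(\sigma)=c(\rho)$ and $\alpha_1(\sigma)=\alpha(\rho)$. This proves (1). If $\alpha_1$ does not catch $u$ (after $t$), then $\alpha$ does not catch $v$ (after $t$). Also, leaves steady over $t\preceq u$ are steady over $u$. So (2) and (3) follow by applying the hypothesis on $G$ to $c_1$ and $\alpha_1$.
\end{proof}

Whenever we chain several extensions, we tacitly choose the parameter of each link large enough for this lemma to apply.

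\section{The forcing and the density lemma}\label{S:forcing}

In our conditions, a node may wait for a program to halt, and then continue in whatever way the program prescribes.

\begin{definition}
A \emph{condition} $p$ consists of the following data.
\begin{itemize}
\item A node $t_*$, the \emph{root}, and a branch $\delta_*$ of $t_*$.
\item A family $H_*$ of nodes full over $t_*$, the \emph{stem}, and a positive number $b_*$, the \emph{bound}, not exceeding its height.
\item A c.e.\ set $B$ of \emph{bad} nodes, closed under full extensions.
\item A c.e.\ set $W$ of pairs $(u,e)$, where $u$ is full over $t_*$ and properly extends a member of $H_*$. We say that $u$ \emph{waits for} $e$. Some pairs are marked \emph{rigid} when they are enumerated, and then $u\in B$.
\item A partial computable labeling.
\end{itemize}
A family $G$ is \emph{released} if each $v\in G$ is full over $t_*$ and extends some $u$ that waits for an $e$ with $\varphi_e(0)=G$, where $v$ is full over $u$ if $(u,e)$ is rigid. A family is \emph{open} if it is contained in $H_*$ or in a released family. A sequence $A$ \emph{satisfies} $p$ if infinitely many of its initial segments are waiting nodes outside $B$. We require the following.
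\begin{enumerate}[label=(C\arabic*)]
\item The labeled nodes are the waiting nodes and the members of open families. In a release as above, all leaves of $v$ are steady over $u$. Every final leaf that is not steady over $t_*$ has a secret.
\item Given an open $F$ of height $n$ and indices $e_t$ for $t\in F$, we can compute an $n\kappa(F)$-faithful extension of $F$ in which every node above $t$ is a proper full extension of $t$ and waits for $e_t$. We call this \emph{holding} $F$.
\item $H_*$ is $b_*$-large, and no open family contained in $B$ is $b_*$-large.
\item If $A$ satisfies $p$, and $X$ is a path through $T_A$ that extends no final leaf of a waiting initial segment of $A$, then $A\oplus X\equiv_T A\oplus E$ for some path $E$ through $\Delta_A$.
\end{enumerate}
A condition $q$ \emph{extends} $p$ if its root and branch extend those of $p$, $W_q\subseteq W_p$, and $B_q\supseteq B_p$.
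\end{definition}

To see that conditions exist, let $t_*$ have one leaf and one branch, and put $H_*=\{t_*\}$, $b_*=1$, and $B=\emptyset$. Let every proper extension of $t_*$ wait for every $e$. Let all leaves be final, with date $0$ and no secrets. Families are held by padding them.

From now on, fix a condition $p$. Our constructions are algorithms that hold and release families. By the recursion theorem, an algorithm has an infinite supply of indices $e$ for which it decides whether $\varphi_e(0)$ halts, and with what value.

Call a family \emph{pending} if it can be released by defining $\varphi_e(0)$ for some of these indices that are still unused. Its leaves inherit their statuses from the waiting nodes below. We may drop members of a pending family, extend them in any way that respects the fullness requirements, and unite pending families of equal height. Pending families that depend on different indices can be released separately. To \emph{renew} a pending family is to pad it, release it, and hold it with a new index for each member. With enough padding, the result is as faithful as we wish.

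Some members of a pending family are marked as \emph{discarded}. We always discard those coming from rigid pairs, and we may discard those seen to be in $B$. The marks pass from the input of each construction to its output. No strings are attached to discarded nodes, and when we are told to thin one, we pad it instead. So a discarded node in $B$ stays in $B$.

\begin{definition}
A \emph{$b$-query} is a pair $(t,H)$, where $t$ is a labeled node and $H$ is an open family of height at least $b$ that is $b$-large after $t$ and consists of nodes full over $t$. An \emph{answer} is an open family extending $H$ whose members are full over $t$.
\end{definition}

\begin{lemma}\label{lem:restrict}
Let $(t,H)$ be a $b$-query, let $\delta\succeq\delta_*$ be a branch of $t$, and let $U\supseteq B$ be c.e.\ and closed under full extensions. If no answer contained in $U$ is $b$-large after $t$, then $p$ has an extension with root $t$, branch $\delta$, stem $H$, bound $b$, and bad set $U$.
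\end{lemma}

\begin{proof}
Keep the pairs in $W$ whose node is full over $t$ and properly extends a member of $H$. Delete the secrets of all leaves steady over $t$. The new open families are answers to $(t,H)$, which gives (C3). The other requirements are inherited.
\end{proof}

The next lemma is the density lemma. It turns answers that ignore the steady leaves into an extension that is faithful on them.

\begin{lemma}\label{lem:density}
Let $F$ be pending and $r\leq b$. There is an algorithm that asks $b$-queries $(\hat t,H)$, with $\hat t$ a padding of a member of $F$, and behaves as follows. If each query receives an answer that is $r$-large after $\hat t$, it returns a pending $r$-faithful extension $G$ of $F$, each of whose members is full over a member of an answer.

More precisely, for each $r$-coloring $c$ and $r$-attack $\alpha$ there is a $c'$ such that for each $t\in F$ there are an answer $P$ above $t$ and an $r$-attack $\beta$ with this property. Every $v\in P$ not caught by $\beta$ after $t$ has a full extension $u\in G$ that is a witness for $t$. If strings are attached to $v$, a leaf $\rho$ of $u$ steady over $t$ guesses one of them under $\alpha$ only if $\rho\uh|v|$ does under $\beta$.
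\end{lemma}

\begin{proof}
Let $\ell$ be the number of distinct leaves in $F$, and put $J=r\ell+1$ and $Q=2^{r(J+1)}$. Pad each $t\in F$ to nodes $t^j$ for $j<J$, using the note $j$, all of one length at least $bQ^\ell$. Release these and hold them with separate indices. Let $F_{t,j}$ be the set of resulting nodes above $t^j$, and let $V_0$ be the set of all their leaves. A leaf is steady over $t^j$ just if it is steady over $t$. For a finite set $V$ of strings of equal length, a \emph{$V$-filling} of a node extends each leaf to a single member of $V$ and pads the branches.

We proceed in rounds $j<J$. In round $j$, release all $V_j$-fillings of members of $\bigcup_t F_{t,j}$. Ask every $b$-query $(t^j,H)$ with $H$ contained in this family, and hold the answers with new indices. Form $V_{j+1}$ by appending zeros to the members of $V_j$ and to the leaves of the held answers, up to a common length. At the end, let $G$ consist of all $V_J$-fillings of members of the held answers from all rounds.

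Fix $c$ and $\alpha$. For $\sigma\in V_j$, let $C(\sigma)$ be the nonempty set of colors of its extensions in $V_J$. For each $\sigma\in V_0$ choose $\sigma=\sigma_0\preceq\dots\preceq\sigma_J$ with $\sigma_j\in V_j$, so that $C(\sigma_{j+1})\subsetneq C(\sigma_j)$ whenever some choice of $\sigma_{j+1}$ allows this. Call $\langle C(\sigma_j):j\leq J\rangle$ the \emph{type} of $\sigma$. There are at most $Q$ types.

For an assignment $\tau$ of types to the leaves in $F$, let $F^\tau_{t,j}$ consist of the members of $F_{t,j}$ in which every leaf $\sigma$ steady over $t$ has type $\tau(\sigma\uh|t|)$. For some $\tau$, every $F^\tau_{t,j}$ is $b$-large after $t$. Otherwise, choose for each $\tau$ an attack showing that one of them is not. The union of these is a $bQ^\ell$-attack. Together with the coloring by types, it contradicts (C2).

Fix such a $\tau$. Each type decreases fewer than $r$ times. So there is a $j<J$ such that none of the $\ell$ assigned types decreases from $j$ to $j+1$. For each leaf $\sigma$ in $F$, let $c'(\sigma)$ be a color in the $j$th entry of $\tau(\sigma)$.

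Now fix $t\in F$. Let $H$ be the family obtained from $F^\tau_{t,j}$ by extending each leaf $\sigma$ to $\sigma_j$. Attacks can be composed with this map, so $H$ is $b$-large after $t$. Thus $(t^j,H)$ was asked. Let $P$ be its answer, and $P'$ the result of holding $P$.

Consider a leaf $\rho$ of a member of $P'$ that is steady over $t$. It extends some $\sigma_j$ whose set of colors could not be decreased, and it has an extension in $V_{j+1}$. Hence it has an extension $f(\rho)\in V_J$ of color $c'(\rho\uh|t|)$. For the other leaves in $P'$, let $f(\rho)\in V_J$ be any extension. Lemma~\ref{lem:compose}(1), applied to $P'$ over $P$ and to the attack $\alpha\circ f$, gives $\beta$ and an extension in $P'$ of each $v\in P$. Filling this extension by $f$ gives $u$. Since $P$ is $r$-large after $t$, some $v$ is not caught, so $G$ is $r$-faithful.
\end{proof}

\section{The paths through the two trees}\label{S:paths}

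We first treat parts (1) and (2) of Theorem~\ref{thm:tech}. The point is that a path which computes $A$ can compute its own secrets.

\begin{proposition}\label{prop:Psi}
For every functional $\Psi$ there is an extension $q$ of $p$, whose root extends a waiting node of $p$ outside $B$, such that the following hold whenever $A$ satisfies $q$.
\begin{enumerate}
\item At some level beyond $|t_*|$, every string in $T_A$ has two successors.
\item Every path $X$ through $T_A$ with $\Psi^X=A$ satisfies $X\equiv_T A\oplus E$ for some path $E$ through $\Delta_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Hold $H_*$ to get a pending $b_*$-large family $F$, and let $r=b_*\kappa(F)$. Run Lemma~\ref{lem:density} with $b=2r+2$, searching for answers contained in $B$. If all were found, we could release a $b_*$-large family contained in $B$, contrary to (C3). So for some query $(t,H)$, no answer contained in $B$ is $r$-large after $t$. In particular $H\nsubseteq B$, so the member of $F$ below $t$ is outside $B$.

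Hold $H$ to get $H_1$, which is $(2r+2)$-large after $t$. Choose $m$ with $2^m>(2r+2)\|H_1\|$. For each $u\in H_1$ and each binary string $a$ of length $m$, extend $u$ by giving each leaf $\sigma$ the successors $\sigma0$ and $\sigma1$, padding the branches, and using the note $a$. Release the resulting family $H_2$.

Let $q$ have root $t$, any branch of $t$ above $\delta_*$, stem $H_2$, and bound $r+1$. Restrict $W$ as in Lemma~\ref{lem:restrict}. Change the labeling so that each leaf steady over $t$ has the note $a$ as its only secret. Now every final leaf has a secret. Add to $B$ every node $u$ for which there are a labeled $v\preceq u$ and a leaf $\rho$ of $u$ such that
\begin{equation}\label{eq:Psi}
v\preceq\Psi^\rho\text{, and }\rho\uh|v|\text{ is a final leaf of }v.
\end{equation}

Only (C3) needs checking. Given an $(r+1)$-attack $\alpha$, choose $u\in H_1$ not caught after $t$ by $\sigma\mapsto\alpha(\sigma0)\cup\alpha(\sigma1)$, and then choose an $a$ that none of the new leaves guesses. This shows that $H_2$ is $(r+1)$-large. Next, let $P$ be an open family of $q$ contained in $B_q$. Some $r$-attack catches all of $P\cap B$. For a given $\rho$, the nodes $v$ satisfying \eqref{eq:Psi} are comparable, so their final leaves below $\rho$ have the same secrets. Add one of these secrets to the list at $\rho$. The new attack catches all of $P$.

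Suppose $A$ satisfies $q$. Then (1) holds because $A$ extends a member of $H_2$. If $\Psi^X=A$ and $X$ extended a final leaf of a waiting $v\prec A$, then all long initial segments of $A$ would be in $B_q$. So (2) follows from (C4).
\end{proof}

We turn to part (3).

\begin{proposition}\label{prop:Gamma}
For every functional $\Gamma$ there is an extension $q$ of $p$ such that if $A$ satisfies $q$, then every path $E$ through $\Delta_A$ has $\Gamma^A\neq E_0$ and $\Gamma^{A\oplus E_0}\neq E_1$.
\end{proposition}

\begin{proof}
We meet the two requirements in turn, starting with the second. Hold $H_*$ to get a pending $b_*$-large family $F$, of height $n$ say. Add a level, replacing each branch $(\gamma,\varepsilon)$ by $(\gamma0,\varepsilon0)$ and $(\gamma0,\varepsilon1)$ and appending $0$ to the leaves. Call a trunk $\gamma$ of $t\in F$ \emph{settled} in $v\succ t$ if $\Gamma^{v\oplus\gamma'}(n){\downarrow}\neq\varepsilon'(n)$ for every branch $(\gamma',\varepsilon')$ of $v$ with $\gamma'\succeq\gamma$.

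Repeat the following until all trunks are settled in all undiscarded members of the current family. Let $U$ consist of $B$ and all nodes $u$ extending a current member $v$ such that either all trunks are settled in $v$, or $\Gamma^{u\oplus\gamma'}(n){\downarrow}$ for some trunk $\gamma'$ of $u$ above a trunk $\gamma$ not settled in $v$. Run Lemma~\ref{lem:density}, with $b=r$ large enough to preserve $b_*$-largeness, searching for answers contained in $U$.

\emph{Case 1.} Some query has no such answer. Apply Lemma~\ref{lem:restrict} and stop. The new root extends a current member $v$. If $A$ satisfies the new condition, then $\Gamma^{A\oplus E_0}(n)$ differs from $E_1(n)$ when $E_0$ extends a trunk settled in $v$, and diverges otherwise.

\emph{Case 2.} We obtain a pending family contained in $U$. Discard the members that were put in $U$ for being in $B$. In each other member with an unsettled trunk, take $\gamma$ and $\gamma'$ as above. Thin it by keeping, among the branches whose trunk extends $\gamma$, just those $(\gamma',\varepsilon')$ with $\varepsilon'(n)\neq\Gamma^{u\oplus\gamma'}(n)$. Pad the remaining members. All earlier extensions were full above $\gamma$, so the result is full over its predecessor in $F$. One more trunk is now settled.

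If Case 1 never occurs, release the last family, make it the new stem, and restrict $W$ accordingly.

For the first requirement, replace each branch by $(\gamma0,\varepsilon0)$ and $(\gamma1,\varepsilon0)$ instead, and use $U=B\cup\{u:\Gamma^u(n){\downarrow}\}$. In Case 2, keep the branches whose trunk differs from $\Gamma^u$ at $n$. One round suffices.
\end{proof}

\section{The strong minimal cover}\label{S:cover}

The goal of this section is the following result, which gives part (4) of Theorem~\ref{thm:tech}.

\begin{theorem}\label{thm:Theta}
For every $\{0,1\}$-valued functional $\Theta$ there is an extension $q$ of $p$ with this property. If $A$ satisfies $q$ and $D$ is a path through $\Delta_A$ extending the branch of $q$, then $\Theta^{A\oplus D}$ is partial, or is computable from $A\oplus D_0$, or computes $A\oplus D$.
\end{theorem}

Fix $\Theta$. The \emph{output} of a branch $\delta$ of $u$ is the binary string $\Theta^{u\oplus\delta}$. We consider three properties of $p$. Each asserts that for all $b$ and $N$, every $b$-query $(t,H)$, and every branch $\delta\succeq\delta_*$ of $t$, there is an answer $P$ of the stated kind.
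\begin{enumerate}[label=(P\arabic*)]
\item $P$ is $b$-large after $t$, and each $v\in P\smallsetminus B$ has a branch above $\delta$ with output of length at least $N$.
\item $P$ is $b$-large after $t$, and each $v\in P\smallsetminus B$ has two branches above $\delta$ with equal trunks and incompatible outputs.
\item For every $b$-attack there is a $v\in P$, not caught after $t$, that is in $B$ or has a branch above $\delta$ whose output is guessed by no leaf steady over $t$.
\end{enumerate}
Such answers can be found by a search when they exist. Whenever we use one in Lemma~\ref{lem:density}, we discard the nodes above those members whose membership in $B$ the search relied on.

Fix $\delta_0\succeq\delta_*$, and call a branch \emph{active} if it extends $\delta_0$. We consider only nodes with an active branch.

\begin{definition}
Let $G$ extend $F$.
\begin{enumerate}
\item $G$ has \emph{keys} of length $N$ over $F$ if for each $t\in F$, each undiscarded $u\in G$ above $t$, and each active branch $\delta$ of $t$, the outputs of all branches of $u$ above $\delta$ extend one string $w(u,\delta)$ of length $N$. The keys are \emph{distinct} if $w(u,\delta)\neq w(u,\delta')$ whenever $\delta\neq\delta'$.
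\item Two nodes are \emph{separated} if one is discarded, or if each output of an active branch of one is incompatible with each output of an active branch of the other.
\end{enumerate}
\end{definition}

In the next six lemmas, $F$ is pending and $r\geq2$. To \emph{obtain} an extension means to compute a pending $r$-faithful extension of $F$ whose members are full over their predecessors in $F$. We assume (P1) throughout, and (P2) everywhere except in Lemma~\ref{lem:keys}(1).

\begin{lemma}\label{lem:keys}
Let $N$ be given.
\begin{enumerate}
\item We can obtain an extension with keys of length $N$.
\item We can obtain an extension with distinct keys of length at least $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Treat the active branches $\delta$ of each $t\in F$ one at a time, in parallel for all $t$. By (P1) and Lemma~\ref{lem:density}, extend the current family so that each undiscarded member has a branch above $\delta$ with output of length at least $N$. Thin it to a copy of $t$ containing that branch.

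(2) Treat the pairs $\delta\neq\delta'$ one at a time. By (P2) and Lemma~\ref{lem:density}, extend so that each undiscarded member has branches $\eta_0,\eta_1$ above $\delta$ with equal trunks and incompatible outputs. Take a copy $S_0$ of $t$ containing $\eta_0$. Replacing $\eta_0$ by $\eta_1$ gives another copy $S_1$. Let $\eta$ be their common member above $\delta'$. Apply (1) to the current family, with a length exceeding those of all its outputs. The key of $\eta$ is incompatible with the output of some $\eta_i$. Thin to the branches above $S_i$. When all pairs are done, thin to copies of $t$ and apply (1) with a large length.
\end{proof}

To \emph{split} a node $L$ ways is to pad it by one level, except that each active branch $\delta=(\gamma,\varepsilon)$ is replaced by the branches $\delta^j=(\gamma0,\varepsilon j)$ for $j<L$. A \emph{selection} from a full extension of the split node picks one $j$ for each $\delta$, and thins away the branches above the other $\delta^{j'}$. Every selection is full over the original node, and all selections from one node have the same leaves.

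\begin{lemma}\label{lem:halves}
We can obtain an extension with two subfamilies $G^0$ and $G^1$, each $r$-faithful over $F$, such that every member of $G^0$ is separated from every member of $G^1$.
\end{lemma}

\begin{proof}
Call a pair $x=(t,\delta)$, with $\delta$ an active branch of $t\in F$, a \emph{coordinate}. Let $n$ be the number of coordinates, and put $m=2n^2$ and $r_j=r^{2^j}$. Split the members of $F$ in $n+1$ ways, apply Lemma~\ref{lem:keys}(2), and let $G$ consist of all selections. We arrange that $G$ is $r_{(n+1)m}$-faithful over $F$. It has keys over $F$, of length $N$ say.

For a tuple $Z=(Z_x)_x$ of sets of binary strings of length $N$, let $G[Z]$ consist of the discarded members of $G$ and those $u$, above $t$ say, with $w(u,\delta)\in Z_{(t,\delta)}$ for all $\delta$. Say that $Z$ is \emph{$j$-good} if $G[Z]$ is $r_j$-faithful over $F$. We use two facts.
\begin{enumerate}[label=(\alph*)]
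\item If $|Y|\leq n$, the tuple whose entries are all the complement of $Y$ is $(n+1)m$-good. Indeed, in any witness we can change the selection so as to avoid $Y$.
\item If $Z$ is $(j+1)$-good and $Z_x=I_0\cup I_1$, then replacing $Z_x$ by one of the $I_i$ gives a $j$-good tuple. Otherwise, take the product of the two colorings and the union of the two attacks that show failure, and choose witnesses in $G[Z]$. Only one witness is affected by the coordinate $x$, so all lie in one of the two subfamilies, a contradiction.
\end{enumerate}

Let $i\leq n$ be greatest such that some $(n+1-i)m$-good tuple $Z$ has $i$ entries of size at most $1$. Fix $Z$ and these $i$ entries, and let $Y$ be their union. Let $Z'$ be the tuple given by (a). For each of the other coordinates $x$, and each coordinate $x'$, we shrink the tuples so that $Z_x\cap Z'_{x'}=\emptyset$.

Suppose $Z$ is currently $j$-good, with $j-2\geq(n-i)m$. Let $I\subseteq Z_x$ be minimal such that replacing $Z_x$ by $I$ gives a $(j-2)$-good tuple. By the choice of $i$ we have $|I|\geq2$. By minimality and (b), $I$ does not give a $(j-1)$-good tuple. So $Z_x\smallsetminus I$ does, again by (b). Use (b) to shrink $Z'_{x'}$ to a set contained in $I$ or disjoint from $I$, and replace $Z_x$ by $Z_x\smallsetminus I$ or $I$, respectively.

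There are at most $n^2$ steps, and each lowers goodness by at most $2$. So both tuples are $0$-good at the end, and no entry of $Z$ meets an entry of $Z'$. Put $G^0=G[Z]$ and $G^1=G[Z']$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
We can obtain an extension in which two nodes are separated whenever their predecessors in $F$ have no leaf in common.
\end{lemma}

\begin{proof}
We treat the pairs of members of $F$ in turn. So it suffices to separate the nodes above $F_0$ from those above $F_1$, where $F_0,F_1\subseteq F$ are subfamilies with no leaf in common.

Renew $F$ to get $F'$. Apply Lemma~\ref{lem:halves} to the part of $F'$ above $F_0\cup F_1$, with parameter $r'=r\kappa(F')$, and leave the rest of $F'$ pending. Let $V$ consist of the leaves in $G^0\cup G^1$, together with the leaves in $F'$ extended by zeros to the same length. Let $G$ consist of the members of $G^0$ above $F_0$, the members of $G^1$ above $F_1$, and all $V$-fillings of the remaining members of $F'$.

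We show that $G$ is $r'$-faithful over $F'$. Given $c$ and $\alpha$, take a coloring $c^i$ and witnesses in $G^i$ for the members of $F'$ above $F_i$. Let $\sigma$ be a leaf in $F'$. If one of these witnesses in $G^i$ has a steady leaf above $\sigma$, put $c'(\sigma)=c^i(\sigma)$. This happens for at most one $i$. Otherwise, let $c'(\sigma)$ be the color of $\sigma0\cdots0$. In either case $\sigma$ has an extension in $V$ of color $c'(\sigma)$. So each remaining member of $F'$ has a filling that is a witness.
\end{proof}

Nodes that share leaves cannot always be separated. They can be if their keys are hidden.

\begin{lemma}\label{lem:seeds}
Let $n=|F|$, let $k$ bound the number of active branches of each member of $F$, and let $r'=kn^kr+nr$. Suppose $G$ is a pending full extension of $F$ that is $r'$-faithful and hides keys over $F$. Then by extending $G$ we can obtain an extension of $F$ in which nodes above different members of $F$ are separated.
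\end{lemma}

\begin{proof}
Let the keys have length $N$. A \emph{seed} is a function $y$ from the binary strings of length $N$ to $F$. Extend each $u\in G$, above $t$ say, by padding its branches and giving each leaf $\sigma$ a single successor $\sigma y$. Here $y$ is a seed, depending on $\sigma$, that sends all keys of $u$ to $t$. Let $G^+$ consist of all such extensions.

If members of $G^+$ above different members of $F$ share a key, then they share no leaf. If they share no key, they are already separated. By Lemma~\ref{lem:disjoint}, it remains to show that $G^+$ is $r$-faithful over $F$.

Fix $c$ and $\alpha$. Let $c_1(\sigma)$ be a most frequent value of $c(\sigma y)$, and let $Y_\sigma$ be the set of seeds giving it. Call a set of at most $k$ strings of length $N$ \emph{blocked} if for some $t\in F$, no seed in $Y_\sigma$ sends all its members to $t$. If there are $m$ disjoint blocked sets, then by independence
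\[
1/r\leq\Pr[y\in Y_\sigma]\leq(1-n^{-k})^m,
\]
so $m\leq n^kr$. Let $R_\sigma$ be the union of a maximal disjoint collection of blocked sets. It has size at most $kn^kr$ and meets every blocked set. Writing $y_t$ for the seed with constant value $t$, define the $r'$-attack
\[
\alpha_1(\sigma)=R_\sigma\cup\bigcup_{t\in F}\alpha(\sigma y_t).
\]

Apply the hypothesis on $G$ to $c_1$ and $\alpha_1$, and let $u$ be the witness for $t$. If a leaf $\sigma$ of $u$ is steady over $t$, then no key of $u$ is in $R_\sigma$, so some seed in $Y_\sigma$ is allowed at $\sigma$. Use that seed at $\sigma$, and use $y_t$ at the other leaves. The resulting member of $G^+$ is a witness for $t$.
\end{proof}

\begin{lemma}\label{lem:hide}
If \textup{(P3)} holds, we can obtain an extension that hides distinct keys.
\end{lemma}

\begin{proof}
Treat the active branches $\delta$ of each $t\in F$ one at a time. Apply Lemma~\ref{lem:density} to the current family with the answers given by (P3), attaching to each member of an answer the outputs of its branches. By the second part of that lemma, we can choose each witness to be discarded, or to have a branch above $\delta$ whose output no steady leaf guesses. For each branch above $\delta$ of each undiscarded member, thin that member to a copy of $t$ containing the branch, and attach the output of the branch to the result. The new family hides these strings.

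By Lemma~\ref{lem:compose}(3), the strings stay hidden at the later steps. Finally, apply Lemma~\ref{lem:keys}(2) with a large length. The keys extend the hidden strings, so they are hidden too.
\end{proof}

Without (P3), we can still confine the knowledge of each key to the leaves above a single string.

\begin{lemma}\label{lem:carriers}
We can obtain an extension with distinct keys, and assign to some of the pairs $(u,\delta)$ a \emph{carrier} $d(u,\delta)$, so that the following hold.
\begin{enumerate}
\item The carriers of $u$ are pairwise incomparable initial segments of leaves of $u$, of length at least the height of $F$.
\item The witnesses can be chosen so that a leaf of $u$ steady over $t$ guesses $w(u,\delta)$ only if $d(u,\delta)$ is defined and the leaf extends it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ bound the number of active branches of each member of $F$, and let $L=rk$. Split the members of $F$ in $L$ ways and apply Lemma~\ref{lem:keys}(2). Call the result $F_1$, and call its keys the \emph{short keys}. Put $r_1=r\kappa(F_1)$, and choose $M>r_1rkL\|F_1\|^2$. Form $F_2$ by padding the branches of each $s\in F_1$ and giving each leaf $\sigma$ a single successor $\sigma a_\sigma$, for all choices of \emph{tags} $a_\sigma<M$.

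Apply Lemma~\ref{lem:disjoint} to $F_2$, thin to copies of the split nodes, and apply Lemma~\ref{lem:keys}(1) with a length exceeding those of all current outputs. We arrange that the resulting family $F_3$ is $r_12^{|F_2|}$-faithful over $F_2$. Each undiscarded $u\in F_3$ has a \emph{long key} for each $\delta^j$, extending its short key.

For each $s\in F_1$, each $\delta^j$, and each $w$, fix a \emph{reference} node in $F_3$ above $s$ whose long key for $\delta^j$ is $w$, if there is one. Any $u$ above $s$ with this key for $\delta^j$ is not separated from the reference. So their predecessors in $F_2$ have the same tag at some leaf of $s$. Let $\lambda(u,\delta^j)$ be such a leaf. Call $j$ \emph{crowded} for $(u,\delta)$ if more than $r$ indices $j'$ have $\lambda(u,\delta^{j'})=\lambda(u,\delta^j)$.

Now form all selections from members $u$ of $F_3$. If $j$ is selected for $\delta$, the key of $\delta$ is the long key of $\delta^j$. Its carrier is $\lambda(u,\delta^j)$, unless $j$ is crowded, in which case it has no carrier. Keep the selections whose carriers are pairwise distinct. This gives (1).

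For (2), fix $c$ and $\alpha$. Selections only append $0$ to the leaves, so we may regard $c$ and $\alpha$ as given at the height of $F_3$. Let $c^+(\rho)$ consist of $c(\rho)$ and the set of secrets and short keys of $F_1$ that $\rho$ guesses. This uses at most $r_1$ colors. Let $\pi(\rho)\subseteq F_2$ be the set of predecessors of the references for the long keys that $\rho$ guesses. It has at most $rkL$ members above each $s\in F_1$. Faithfulness of $F_3$, applied to $(c^+,\pi)$ and $\alpha$, gives a coloring $(c_2,\pi_2)$ at the height of $F_2$. Let $c_1(\sigma)$ be a most frequent value of $c_2(\sigma a)$ for $a<M$.

Fix $s\in F_1$. Choose its tags independently and uniformly, subject to $c_2(\sigma a_\sigma)=c_1(\sigma)$. For leaves $\sigma\neq\sigma'$, the probability that some member of $\pi_2(\sigma a_\sigma)$ above $s$ has the tag $a_{\sigma'}$ at $\sigma'$ is at most $r_1rkL/M$. So we can fix tags for which this happens for no pair. Let $u_s\in F_3$ be the witness for this member of $F_2$. If a leaf of $u_s$ above $\sigma$ is steady over $s$ and guesses the long key of $\delta^j$, then the choice of tags forces $\sigma=\lambda(u_s,\delta^j)$.

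We choose a selection from $u_s$, one $\delta$ at a time. Suppose some $j$ is crowded, with $\lambda(u_s,\delta^j)=\sigma$. All leaves above $\sigma$ that are steady over $s$ have $c^+$-color $c_1(\sigma)$, so they guess the same short keys, and there are at most $r$ of these. Select an index with this value of $\lambda$ whose short key is not among them. Then no steady leaf guesses its long key. If no $j$ is crowded, then $\lambda(u_s,\delta^j)$ takes at least $k$ values, and we select one not yet used as a carrier.

Finally, as in Lemma~\ref{lem:compose}, $c_1$ determines an $r$-coloring and an $r$-attack at the height of $F_1$. If $s$ is a witness for $t\in F$ with respect to these, then our selection from $u_s$ is a witness for $t$ satisfying (2).
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:Theta}]
Suppose (P1) fails. Apply Lemma~\ref{lem:restrict}, adding to $B$ the nodes that have a branch above $\delta$ with output of length at least $N$. This makes $\Theta^{A\oplus D}$ partial. So assume (P1).

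In each of three cases we choose a condition $p_0$ extending $p$, take $\delta_0$ to be its branch, and describe a \emph{step}. A step obtains an $r$-faithful extension of a pending family $F$, for any given $r$. All steps are run in $p$.

\emph{Case 1.} (P2) fails. Let $p_0$ be given by Lemma~\ref{lem:restrict}, where we add to $B$ the nodes having two active branches with equal trunks and incompatible outputs. The step is Lemma~\ref{lem:keys}(1), with $N$ the height of $F$.

\emph{Case 2.} (P2) and (P3) hold. Let $p_0=p$. The step is Lemma~\ref{lem:hide} followed by Lemma~\ref{lem:seeds}.

\emph{Case 3.} (P2) holds, and (P3) fails for the $b_0$-query $(t_0,H_0)$ and the branch $\delta_0$. Then Lemma~\ref{lem:restrict} applies with $U=B$, and gives $p_0$.

In this case we change the labeling. Call a leaf \emph{old} if it is steady over $t_0$ in the labeling of $p$. Leaves that are not old keep their status from $p$. In $H_0$, the old leaves get the date $|t_0|$, have no secrets, and are not final. To \emph{reset} a leaf of $u$ is to give it a new status with date $|u|$. Old leaves inherit their statuses except when we reset them. Each active branch $\delta$ of an undiscarded node also has a string $h(\delta)$, its \emph{home}. Homes are initially empty, and are inherited except when we change them. We maintain the following invariant.
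\begin{itemize}
\item[$(*)$] The old leaves extending $h(\delta)$ are not final. Every other old leaf has a secret that is an initial segment of the output of $\delta$.
\end{itemize}
For an extension in which we make no resets, faithfulness means the same in both labelings. So the preceding lemmas remain available.

The step begins with Lemma~\ref{lem:carriers}. Consider an undiscarded $u$ in the resulting family, above $t\in F$. Call $u$ \emph{lost} if for some active branch $\delta$ of $t$, the carrier $d(u,\delta)$ is undefined or does not extend an old leaf of $t$ above $h(\delta)$.
\begin{itemize}
\item If $u$ is lost, fix such a $\delta$. Reset the old leaves above $h(\delta)$, leaving them not final and giving them the single secret $w(u,\delta)$. Then discard $u$, although it need not be in $B$. By $(*)$, every old leaf of $u$ now has a secret that is an initial segment of the output of every branch above $\delta$.
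\item If $u$ is not lost, reset every old leaf $\rho$ that is not final. Its secrets are the keys $w(u,\delta)$ with $d(u,\delta)\not\preceq\rho$. Make it final just if it is final in $p$ and extends no carrier. The branches above $\delta$ get the home $d(u,\delta)$. This preserves $(*)$.
\end{itemize}
No leaf receives a key as a secret if it extends the carrier of that key. So by Lemma~\ref{lem:carriers}(2), the family is still faithful over $F$. It now also hides the keys. Indeed, if $u$ is not lost, then a leaf that extends a carrier and was steady over $t$ is old and has just been reset. The step ends with Lemma~\ref{lem:seeds}.

\emph{The condition $q$.} It has the root, branch, stem, and bound of $p_0$. We enumerate $W_q$ by running the following process for the stem, and for each family $G$ once it is seen to be released with respect to $W_q$. Each member of a released $G$ inherits its statuses, its homes, and any mark of being discarded from the waiting node that releases it.

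Hold $G$ in $p$ to get a pending family $K_0$. Given $K_n$, pad each member in two ways, with notes $0$ and $1$, and apply the step. Pad the result, release it, and hold it as follows. The nodes descending from the note $0$ get new indices of our own, and give $K_{n+1}$. Those descending from the note $1$ and lying above $t\in G$ get the index $e_t$, where $(e_t)_{t\in G}$ is the $n$th function from $G$ to $\omega$ in an effective list of all of them. Enumerate the latter pairs into $W_q$, marking the discarded ones rigid.

We choose the parameters so that for each $n$, these new waiting nodes are as faithful over $G$ as $K_0$ is. This gives (C2). Let $B_q$ consist of the bad nodes of $p_0$ and all full extensions of the nodes in rigid pairs of $W_q$. Note that $W_q\subseteq W_{p_0}$, and that open families of $q$ are open in $p_0$ and in $p$.

The members of the stem, the waiting nodes, and the members of released families form a forest. The children of $t\in G$ are the waiting nodes produced above it by the process for $G$. The children of a waiting node are the nodes it releases. The roots are pairwise incomparable, and so are the children of any vertex, since waiting nodes produced for different $n$ differ in a note. Hence comparable nodes lie on one branch of the forest. It follows that each node has a unique history, which can be computed from it. So the labeling is well defined and satisfies (C1). Moreover, if $A$ satisfies $q$, then no node along its history is discarded, and $A$ computes the infinite sequence of steps through which it passes.

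In Cases 1 and 2, (C3) and (C4) are inherited from $p_0$. Consider Case 3. The stem is $b_0$-large because $(t_0,H_0)$ is a $b_0$-query. Let $P\subseteq B_q$ be open in $q$. It is an answer to $(t_0,H_0)$ in $p$. By the failure of (P3), there is a $b_0$-attack such that each $v\in P$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $v$ is caught after $t_0$ in the labeling of $p$.
\item $v\notin B$, and the output of each active branch of $v$ is guessed by an old leaf.
\end{enumerate}
Under (i), $v$ is caught in $q$ by the same leaf. Under (ii), $v\in B_q\smallsetminus B$, so $v$ is full over a lost node in its history. We made no resets after that node. So $v$ has an active branch whose output extends a secret of every old leaf, and again $v$ is caught. This proves (C3).

For (C4), let $A$ satisfy $q$, and let $X$ be a path that is never final in $q$. If it is never final in $p$, apply (C4) for $p$. Otherwise, the leaves along $X$ are all old, and are final in $p$. So at the $n$th step along $A$, the path $X$ must extend the carrier of some branch $\eta_n$. This branch is unique, by Lemma~\ref{lem:carriers}(1). Since no node along $A$ is lost, the carrier of $\eta_{n+1}$ extends its home, which is the carrier of its predecessor at the $n$th step. Hence $\eta_n\prec\eta_{n+1}$, and $E=\bigcup_n\eta_n$ is a path through $\Delta_A$. Given $A$, each of $X$ and $E$ computes the other. Thus $q$ is a condition.

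\emph{Verification.} Let $A$ and $D$ be as in the statement, and let $Z=\Theta^{A\oplus D}$. The steps make $Z$ total.

In Case 1, we compute $Z(n)$ from $A\oplus D_0$. Search for an initial segment of $A$, of length at least $|\delta_0|$, in which the outputs of all active branches with trunk along $D_0$ are defined and equal at $n$. One of these branches lies along $D$, so the common value is $Z(n)$. The search succeeds at every sufficiently long waiting initial segment outside $B_q$.

In Cases 2 and 3, consider two waiting nodes produced by the process for the same $G$. They are separated unless they come from the same $n$ and lie above the same $t\in G$, for otherwise they extend different members of the input to one step.

Let $u$ be an undiscarded waiting node having an active branch whose output is an initial segment of $Z$. Let $u_0\prec\dots\prec u_k=u$ be the waiting nodes in its history, and let $v_0\prec v_1\prec\cdots$ be the waiting nodes along $A$. Then $u_i$ and $v_i$ are not separated. Both $u_0$ and $v_0$ come from the process for the stem. If $u_i$ and $v_i$ come from the same process, then they have the same parent and wait for the same index, so $u_{i+1}$ and $v_{i+1}$ again come from the same process. By induction, the parent of $u$ is an initial segment of $A$.

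By enumerating such nodes $u$, the set $Z$ computes $A$. The keys at each step along $A$ are distinct, and the key of the branch along $D$ is an initial segment of $Z$. So $Z$ also computes $D$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Build a sequence of conditions $p_0,p_1,\dots$, each extending the last, by applying Proposition~\ref{prop:Psi}, Proposition~\ref{prop:Gamma}, and Theorem~\ref{thm:Theta} to every functional. Let $A$ be the union of their roots, and $D$ the union of their branches. Then $D$ is a path through $\Delta_A$.

By Proposition~\ref{prop:Psi}, for infinitely many $n$ some initial segment of $A$, longer than the root of $p_n$, is waiting and not bad in $p_n$. It is then waiting and not bad in all earlier conditions. So $A$ satisfies every $p_n$, and (1)--(4) follow.

Finally, (P1)--(P3) are $\Pi^0_2$ statements, and $\emptyset'$ can find a counterexample when one of them fails. It can also tell whether a given search in Section~\ref{S:paths} succeeds. So $\emptyset''$ computes a sequence of indices for the $p_n$, and hence computes $A\oplus D$.
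\end{proof}

\section{Questions}\label{S:questions}

We close with two problems suggested by the proof. Question~\ref{Q:Lewis} has a positive answer for the c.e.\ degrees, and our counterexample lies below $\dg 0''$. This leaves a natural intermediate case.

\begin{question}
Does every degree below $\dg 0'$ either have a strong minimal cover or have the cupping property?
\end{question}

Having a strong minimal cover is a $\Sigma^1_1$ property of a set. The Main Theorem shows that it cannot be characterized by any notion of computational weakness that is closed downward. It may have no simple description at all.

\begin{question}
Is the class of sets whose degree has a strong minimal cover Borel?
\end{question}

\end{document}
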